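\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}

\title{\bf A Short Stability Proof for\\ Wireless Erasure Networks With Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a wireless erasure network in which every node broadcasts packets drawn at random from its buffer, and keeps each packet until the destination acknowledges it. Smith and Hassibi showed that this network is stable at every arrival rate below the minimum cut. This paper gives a short and elementary proof of their theorem. Each packet is weighted by the harmonic number of the length of the shortest queue that holds it. The total weight satisfies one drift inequality, valid in every state, and Foster's Theorem completes the proof. The same function establishes stability in slotted time, which Smith and Hassibi conjectured.
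\end{abstract}

\section{Introduction}

On a single erasure link, acknowledgments make coding unnecessary: a sender that repeats each packet until it gets through achieves capacity. Smith and Hassibi \cite{SH} found that the same is true of unicast over an entire wireless erasure network. In their strategy every node stores what it hears, transmits a uniformly random stored packet at each opportunity, and discards a packet only when the destination has it. All queues are stable whenever the arrival rate is below the minimum cut.

Other ways of reaching the minimum cut ask more of the nodes. The schemes of \cite{Dana} and \cite{Lun} use network coding. The backpressure scheme of \cite{NU} uses link-level feedback and the queue lengths of neighbors to make one receiver responsible for each packet.

The strategy of \cite{SH} is simple, but its analysis has to account for transmissions wasted on packets that have already moved downstream. The proof in \cite{SH} treats a network with $n$ relays by means of a sum of $2^n$ exponentials, one per cut, whose base and coefficients are tuned to the gap from capacity. The drift is then controlled by a case analysis and an induction over the cuts, with a hierarchy of thresholds. We know of no other published proof. Related randomized systems have been analyzed through fluid limits, notably random-useful broadcasting \cite{MTGR} and replicated jobs served in random order \cite{AAJV}.

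This paper uses a different Lyapunov function. If $q_i$ is the queue length at node $i$ and $H(q)=1+\frac12+\dots+\frac1q$, the function is
\[
L=\sum_{\text{packets }p}\ \min_{i\text{ holds }p}H(q_i).
\]
Think of $H(q_i)$ as the height of node $i$, and of each packet as sitting at its lowest copy. A short queue holds few packets, so a random packet from node $i$ sits, on average, only a bounded distance below $i$. Thus the wasted transmissions change the drift by a constant, while the useful part of the drift grows without bound.

Several ingredients are borrowed. Queue lengths serve as heights in backpressure routing \cite{TE}, and crediting a broadcast with the drop to its best receiver is the idea of \cite{NU}. Functions of the type $q\log q$ were used for processor-sharing networks by Bramson \cite{Bramson}, and log-type heights appear in \cite{GJS}. Writing height differences as an integral over level cuts is the standard device behind the Lov\'asz extension \cite{Lovasz}. The state description and the appeal to Foster's Theorem follow \cite{SH}. The contribution here is the function $L$ and its drift estimate.

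The resulting proof has the following features.
\begin{itemize}
\item The function $L$ has no parameters. It depends on neither the arrival rate nor the erasure probabilities.
\item One estimate covers all states, with no division into regions and no induction over cuts.
\item No scaling limit or flow decomposition is needed. Foster's Theorem is the only result quoted.
\item Correlated erasures require no change, and slotted time requires a few more lines.
\end{itemize}
All of the work is in the three steps of Lemma~\ref{lem:drift}.

\section{Network Model and Notation}

The model is that of \cite{SH}. There is a source $s$, a destination $d$, and relays $1,\dots,n$. The $n+1$ nodes other than $d$ are called \emph{transmitters}, and each has an unlimited buffer. Distinct packets arrive at $s$ as a Poisson process of rate $\lambda>0$. Each transmitter receives opportunities to send according to its own Poisson process of rate $1$. These processes are independent.

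A packet sent by $i$ is erased at node $j\ne i$ with probability $\epsilon_{ij}\in[0,1]$, independently over receivers and transmissions. A missing edge has $\epsilon_{ij}=1$, and the graph may have cycles. Write $W_i$ for the random set of nodes that hear a transmission by $i$. No buffer stores two copies of a packet. When $d$ hears a packet, all nodes are informed at once.

\section{Cut-set Upper Bound and Transmission Strategy}

A \emph{cut} is a set of nodes $S$ with $s\in S$ and $d\notin S$. Its capacity is
\begin{equation}\label{eq:cut}
C(S)=\sum_{i\in S}\Bigl(1-\prod_{j\notin S}\epsilon_{ij}\Bigr)=\sum_{i\in S}\Pr(W_i\not\subseteq S).
\end{equation}
Every delivered packet must at some time be heard across $S$, so no forwarding strategy has throughput above $C^*=\min_S C(S)$.

The strategy is as follows. At each opportunity, a transmitter sends a packet chosen uniformly from its buffer, or stays silent if the buffer is empty. If $d$ hears the packet, it is deleted everywhere. Otherwise the sender keeps it and every node that hears it stores it.

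\begin{theorem}[Smith and Hassibi \cite{SH}]\label{th:main}
If $\lambda<C(S)$ for every cut $S$, then this strategy stabilizes all queues. That is, the Markov chain describing the network is positive recurrent.
\end{theorem}

\section{Proof Preliminaries}\label{sec:prelim}

\subsection{Notation and Markov Chain Model}

The source holds every packet in the system, so the holders of any packet form a cut. The state is the vector $m=(m_S)$, where $m_S$ counts the packets whose set of holders is exactly $S$. Let $B_i$ be the set of packets at node $i$ and let $q_i=|B_i|$. Then $0=q_d\le q_i\le q_s$, and only finitely many states have $q_s$ below any given bound.

The harmonic numbers, with $H(0)=0$, tend to infinity and satisfy
\begin{equation}\label{eq:H}
0\le H(b)-H(a)\le\frac{b-a}{a+1}\qquad\text{for integers }0\le a\le b.
\end{equation}

\subsection{Transition Model}

An \emph{event} is an arrival or a transmission opportunity, whether or not it changes the state. Events occur at the constant rate $\Lambda=\lambda+n+1$. It therefore suffices to prove positive recurrence of the discrete chain observed at events. A prime denotes a value after the next event, and the \emph{drift} of a function $L$ in state $m$ is
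\[
DL(m)=\Lambda\,\E[L'-L\mid m].
\]

Suppose that $C^*>0$. Since the holders of a packet form a cut, the next event has positive probability of delivering that packet or giving it a new holder. Hence the empty state can be reached from every state. The states that can be reached from the empty state thus form a closed irreducible class, which is taken as the state space.

\subsection{Queue Stability and Foster's Theorem}

\begin{theorem}[Foster's Theorem; see {\cite[Ch.~5]{Bremaud}}]
Consider an irreducible Markov chain on a countable set. Suppose there are a function $L\ge0$, a finite set $F$ and a number $\gamma>0$ such that $\E[L'\mid m]<\infty$ for $m\in F$ and $\E[L'-L\mid m]\le-\gamma$ for $m\notin F$. Then the chain is positive recurrent.
\end{theorem}

\section{The Case $n=1$}

This section illustrates the idea and is not used later. Take a nonempty state with $m_0$ packets at the source alone and $m_1$ packets at both the source and the relay. With $h_s=H(m_0+m_1)$ and $h_1=H(m_1)$, the function is $L=m_0h_s+m_1h_1$.

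Hold $h_s$ and $h_1$ fixed for the moment. Every packet carries a lower layer of weight $h_1$, which it sheds on delivery. Each of the $m_0$ packets also carries an upper layer $h_s-h_1$, which it sheds when anyone hears it. So $L$ changes at the mean rate
\[
\lambda h_s-\frac{m_0}{m_0+m_1}\,C(\{s\})\,(h_s-h_1)-C(\{s,1\})\,h_1 .
\]
The fraction accounts for wasted transmissions. Replacing it by $1$ changes the expression by at most $\frac{m_1}{m_0+m_1}(h_s-h_1)$, which is at most $1$ by \eqref{eq:H}. The two layers add up to $h_s$, so the rate is at most $-(C^*-\lambda)h_s+1$. The general proof has one layer for each gap between consecutive heights, and it shows that updating the heights costs only another constant.

\section{Proof for General Network}

\subsection{General Lyapunov Function}

Define the \emph{height} of node $i$, the \emph{weight} of packet $p$, and the total weight by
\[
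h_i=H(q_i),\qquad w_p=\min_{i:\,p\in B_i}h_i,\qquad L=\sum_{p\in B_s}w_p .
\]
Then $L$ is a nonnegative function of the state, and $0=h_d\le h_i\le h_s$ for all $i$.

\subsection{Proof}

Theorem~\ref{th:main} is a consequence of the following estimate.

\begin{lemma}\label{lem:drift}
Let $K=\lambda+2n(n+1)$. In every state,
\[
DL\le-(C^*-\lambda)\,H(q_s)+K .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Updating the heights costs a constant.}
Let $\tilde L$ be the total weight after the next event, computed with the new buffers but the old heights. Assign each packet to a holder $j$ that attains its minimum in $\tilde L$. The true new weight of the packet is at most $h_j'$, and at most $q_j'$ packets are assigned to $j$. Hence
\begin{equation}\label{eq:update}
L'\le\tilde L+\sum_j q_j'\,(h_j'-h_j)^+ .
\end{equation}
A queue that does not grow contributes nothing to this sum. By \eqref{eq:H}, a queue that grows by one packet contributes at most $1$.

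An arrival gives $\tilde L=L+h_s$ and lengthens only the source queue, so $L'-L\le h_s+1$.

For an opportunity at node $i$, put $g_i=\min\{h_j:j\in W_i\cup\{i\}\}$. At the old heights, the weight of the transmitted packet $p$ becomes $\min(w_p,g_i)$. This covers delivery as well, since then $g_i=h_d=0$. Thus $\tilde L=L-G_i$, where $G_i=(w_p-g_i)^+$, or $G_i=0$ if the buffer is empty. Only the $n$ relay queues can grow, so $L'-L\le n-G_i$. Weighting the events by their rates gives
\begin{equation}\label{eq:one}
DL\le\lambda(h_s+1)+n(n+1)-\sum_{i\ne d}\E G_i .
\end{equation}

\emph{Step 2: A random packet is almost as high as its sender.}
If $p\in B_i$ and $w_p<h_i$, then $w_p=h_j$ for some relay $j$ that holds $p$ and has $q_j<q_i$. Relay $j$ holds only $q_j$ packets. So by \eqref{eq:H},
\[
\sum_{p\in B_i}(h_i-w_p)\le\sum_{\substack{1\le j\le n\\ q_j<q_i}}q_j\,(h_i-h_j)\le n\,q_i .
\]
A uniformly chosen $p\in B_i$ therefore has $\E w_p\ge h_i-n$. Since $G_i\ge w_p-g_i$,
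\begin{equation}\label{eq:two}
\E G_i\ge\E[h_i-g_i]-n .
\end{equation}
This also holds for an empty buffer, where $h_i=g_i=0$.

\emph{Step 3: Every level is a cut.}
For $0\le t<h_s$, the set $S_t=\{j:h_j>t\}$ contains $s$ and not $d$. Moreover, $g_i\le t<h_i$ holds exactly when $i\in S_t$ and $W_i\not\subseteq S_t$. By \eqref{eq:cut},
\begin{equation}\label{eq:three}
\sum_{i\ne d}\E[h_i-g_i]=\int_0^{h_s}\sum_{i\ne d}\Pr(g_i\le t<h_i)\,dt=\int_0^{h_s}C(S_t)\,dt\ge C^*h_s .
\end{equation}
Substituting \eqref{eq:two} and \eqref{eq:three} into \eqref{eq:one} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\lambda<C^*$ and $H(q)\to\infty$, the set $F$ of states with $(C^*-\lambda)H(q_s)<K+1$ is finite. Outside $F$, Lemma~\ref{lem:drift} gives $\E[L'-L\mid m]\le-1/\Lambda$. It also shows that $\E[L'\mid m]$ is finite in every state. Foster's Theorem applies.
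\end{proof}

Nothing is lost by starting outside the irreducible class. The lemma holds there too, so $F$ is reached in finite mean time from any initial buffer contents. The chain watched on $F$ is finite, its excursions have finite mean length, and it can reach the empty state from anywhere. Hence the network always empties in finite mean time.

\section{Model Discussion and Extensions}

\subsection{Spatial Correlation of Dropped Packets}

The proof uses only the last expression in \eqref{eq:cut}, and never the product form. With that expression as the definition of $C(S)$, it applies unchanged when each $W_i$ has an arbitrary distribution. This recovers the extension to correlated erasures described in \cite{SH}.

\subsection{Slotted Time}

Smith and Hassibi conjectured, with support from simulations, that their strategy is also throughput optimal in slotted time. Suppose that in each slot all transmitters with nonempty buffers simultaneously send independent, uniformly chosen packets. Delivered packets are deleted, and then one new packet arrives with probability $\lambda$. The vector $(W_i)_{i\ne d}$ may have any joint distribution. It is drawn afresh in each slot, independently of the arrivals and the packet choices.

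\begin{theorem}
If $\lambda<C^*$, then the slotted-time chain is positive recurrent.
\end{theorem}

\begin{proof}
Since $\lambda<C(\{s\})\le1$, a slot has no arrival with positive probability. So the empty state is reachable as in Section~\ref{sec:prelim}, and the state space is defined in the same way. Take the heights, and the quantities $g_i$ and $G_i$, from the start of the slot. Inequalities \eqref{eq:update}, \eqref{eq:two} and \eqref{eq:three} still hold. There are two changes in Step 1.

First, a relay queue may grow by $k\le n$ packets. By \eqref{eq:H}, it then contributes at most $(q_j+k)k/(q_j+1)\le n^2$ to \eqref{eq:update}.

Second, two nodes may send the same packet. At fixed heights no weight increases, so it is safe to count $G_i$ only when no other node chooses the same packet as $i$. For $q_i>0$, such a coincidence has probability at most $n/q_i$, and $G_i\le h_i\le q_i$. The expected loss is therefore at most $n$ per transmitter. Altogether,
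\[
\E[L'-L\mid m]\le\lambda(h_s+1)+n^3-\sum_{i\ne d}(\E G_i-n)\le-(C^*-\lambda)H(q_s)+K+n^3,
\]
and Foster's Theorem applies.
\end{proof}

The conclusion also holds if the transmitters take turns within a slot, with buffers updated after each turn. A turn moves every height by at most $1$, so at the turn of node $i$ the quantity $h_i-g_i$ is within $2n$ of its value at the initial heights. Applying Steps 1 and 2 at each turn, and Step 3 to the initial heights, gives the same drift bound with the constant $K+2n(n+1)$.

\subsection{Tails of the Queue Lengths}

Although $L$ grows slowly, a standard argument \cite{Hajek} shows that the stationary backlog in Theorem~\ref{th:main} has an exponential tail. The lemma uses only \eqref{eq:H} and $H(0)=0$, so it remains true with $H(q)$ replaced throughout by $H(\min(q,M))$. Make this replacement, with $M$ so large that $\E[L'-L\mid m]\le-1$ whenever $q_s\ge M$.

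An event now changes $L$ by at most $J=H(M)+n+1$ in absolute value. Indeed, the packet involved contributes at most $H(M)$, and by \eqref{eq:H} each changed height affects the other packets by at most $1$ in total. Put $\theta=1/(2J^2)$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\E[e^{\theta L'}\mid m]\le(1-\theta/2)\,e^{\theta L}+b ,
\]
where the constant $b$ covers the finitely many states with $q_s<M$. Starting from the empty state, $\E e^{\theta L}$ therefore stays bounded. The chain has a self-loop at the empty state, so it converges to its stationary distribution. As $L\ge q_s$, Fatou's lemma gives $\E e^{\theta q_s}<\infty$ in stationarity.

\section{Conclusion}

The theorem of Smith and Hassibi follows from weighting each packet by its shortest queue, measured on a harmonic scale. On that scale, both the movement of the queue lengths and the wasted transmissions cost only a constant. The remainder of the drift is the integral of $\lambda-C(S_t)$ over the level cuts of the queue lengths, and this is where the min-cut condition enters. The constants were chosen for brevity, and the argument does not attempt to give the correct order of the delay as $\lambda$ approaches $C^*$.

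\end{document}
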